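\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem \ref{thm:diff} (Differentiation)}
\newtheorem*{thmB}{Theorem \ref{thm:uniq} (Uniqueness)}
\newtheorem*{thmC}{Theorem \ref{thm:inv} (Inversion)}
\newtheorem*{thmD}{Theorem \ref{thm:houniq} (Homotopy uniqueness)}

\def\K{{\mathbb K}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}
\def\C{{\mathcal C}}\def\U{{\mathcal U}}\def\E{{\mathcal E}}\def\F{{\mathcal F}}
\def\m{{\mathfrak m}}\def\ve{{\mathfrak{ve}}}\def\vf{{\mathfrak v}}
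\def\id{{\rm id}}\def\Lie{{\rm Lie}}\def\Dec{{\rm Dec}}\def\sgn{{\rm sgn}}
\def\Int{{\textstyle\int}}

\begin{document}

\title{\bf Differentiation of simplicial manifolds in arbitrary dimension: existence, uniqueness and inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabrera and del Hoyo showed that the normalized cochains of a finite-dimensional real simplicial manifold, modulo a differentiating ideal, are the functions on a higher Lie algebroid. We prove this for real or complex simplicial manifolds modeled on arbitrary locally convex spaces. The only assumption is that the tangent complex consists of vector bundles, which is automatic for Banach manifolds. We then show that every functor to higher Lie algebroids with the correct tangent complex is isomorphic to this one, in a unique way. Finally, for real or complex Banach manifolds, we prove that Sullivan-type integration is a two-sided inverse to differentiation up to natural weak equivalences. Simplicial Banach germs and Banach higher Lie algebroids therefore have equivalent homotopy theories.
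\end{abstract}

\tableofcontents

\section{Introduction}

Higher Lie theory relates simplicial manifolds, which describe symmetries together with their coherences, to higher Lie algebroids or $NQ$-manifolds, which describe them infinitesimally. \v Severa \cite{Sev} formulated the passage from the former to the latter as a representability problem. It was solved by Li, Ryvkin, Wessel and Zhu \cite{LRWZ} for higher Lie groupoids, and by Dorsch \cite{Do1} without the Kan condition. Cabrera and del Hoyo gave a direct construction. Their Differentiation Theorem \cite[Thm.~3.3.5]{CdH} states that the quotient of the normalized cochains $C_N(G)$ by an explicit ideal $\hat J$ is the Chevalley--Eilenberg algebra of a higher Lie algebroid on the tangent complex of $G$.

These results concern finite-dimensional real manifolds. The integration functors of Henriques \cite{Hen} and \v Severa--\v Sira\v n \cite{SS}, on the other hand, produce simplicial Banach manifolds, to which they do not apply. Nor does the proof in \cite{CdH} extend. It uses global tubular neighborhoods, which may not exist holomorphically, and an ideal that is too small already for a Hilbert space (Example \ref{ex:fail}). In this paper we remove the restrictions on the dimension and on the field, and we show that the resulting functor is unique and, for Banach manifolds, invertible.

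\medskip

{\bf Main contributions.}
We work with simplicial germs around the units. We call a germ \emph{admissible} if the terms of its tangent complex are locally trivial bundles, as they are for any higher Lie algebroid. All Banach germs are admissible, and so are all germs over a point. We redefine $\hat J$ by a condition on mixed derivatives, and allow cochains with values in any locally convex space $V$.

\begin{thmA}
Let $G$ be an admissible simplicial germ, real or complex, modeled on locally convex spaces. Its tangent complex carries a higher Lie algebroid $A_G=\Lie(G)$, functorial in $G$, and the van Est map induces an isomorphism of complexes of sheaves
$$\C_N(G;V)/\hat J\xrightarrow{\ \sim\ }\mathcal O(A_G;V).$$
For scalar cochains it is an isomorphism of differential graded algebras.
\end{thmA}

In the finite-dimensional real case this is the functor of \cite{CdH}. The construction also applies to simplicial graded manifolds (Corollary \ref{cor:graded}).

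Our second result is new also in finite dimension. A \emph{lift of the tangent complex} is a functor to higher Lie algebroids whose value on $G$ has, naturally, the base and the tangent complex of $G$. No continuity in $G$ is required, and nothing is assumed about the brackets.

\begin{thmB}
Every lift of the tangent complex is isomorphic to $\Lie$, by a unique natural isomorphism inducing the identity on bases and tangent complexes. This holds on admissible, Banach or finite-dimensional germs, and on finite-dimensional real simplicial manifolds or higher Lie groupoids.
\end{thmB}

Third, we compose differentiation with integration. For a Banach higher Lie algebroid $A$, let $\Int A$ be the simplicial germ of morphisms $T[1]\Delta^\bullet\to A$ of a fixed finite class of differentiability. On either side, a \emph{weak equivalence} is a morphism that is a diffeomorphism on bases and a chain homotopy equivalence on the tangent complex at each point.

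\begin{thmC}
For real or complex Banach objects there are natural weak equivalences
$$A\longrightarrow\Lie(\Int A),\qquad G\longleftarrow\tilde G\longrightarrow\Int\Lie(G).$$
Thus $\Lie$ and $\Int$ induce inverse equivalences between the $\infty$-categories obtained from simplicial germs and from higher Lie algebroids by inverting weak equivalences.
\end{thmC}

The proof of the second half uses $\Lie$ only through its tangent complex. It therefore yields one more uniqueness statement, for functors whose tangent complex is correct only up to homotopy (Definition \ref{def:holift}).

\begin{thmD}
Every homotopy lift of the tangent complex is connected to $\Lie$ by a natural zigzag of weak equivalences.
\end{thmD}

{\bf Scope and outlook.}
All our results are local around the units. The germ $\Int A$ is in general infinite-dimensional even when $A$ is not, so Theorem \ref{thm:inv} makes no claim about the finite-dimensional subcategories taken alone. Its proof needs the inverse function theorem, and we do not know whether it has a Fr\'echet version.

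\medskip

{\bf Recent related work.}
Our starting point is \v Severa's functor of points, in the form given by denormalization in \cite{Pri} and \cite[\S5]{CdH}. The idea of forgetting the zeroth face goes back to Pridham's almost cosimplicial algebras \cite{Pri}. It also underlies the frames of \cite{CdH} and Rogers' differentiation of Lie $\infty$-groups \cite{Rog}. Nuiten \cite{Nui} develops differentiation in derived geometry, and Aintablian and Blohmann \cite{AB} differentiate groupoids in tangent categories. Dorsch's thesis \cite{Do2} identifies \v Severa's construction with that of \cite{CdH}, which is an instance of Theorem \ref{thm:uniq}. Rogers and Wolfson \cite{RW} announce that differentiation is left inverse to integration for finite type $L_\infty$-algebras. For Banach algebroids of order one, a local Lie correspondence was recently proved by Shaltut \cite{Sha}.

\medskip

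{\bf Organization.}
Section 2 fixes the language. Section 3 constructs the differentiation functor and Section 4 proves its uniqueness. Section 5 deals with integration and contains the last two theorems.

\section{Higher Lie algebroids in arbitrary dimension}

In infinite dimension it is convenient to describe graded manifolds by their points with values in finite-dimensional algebras, as is done for supermanifolds \cite{Sch}. This section sets up that description.

\subsection{Simplicial germs and the tangent complex}

Let $\K$ be $\R$ or $\mathbb C$. A {\bf space} is a Hausdorff locally convex $\K$-vector space, and manifolds are modeled on spaces. A map is {\bf smooth} if its iterated directional derivatives over $\K$ exist and are jointly continuous. For $\K=\mathbb C$ this means holomorphic, and on Banach spaces it is the usual notion.

A {\bf simplicial germ} $G$ over a manifold $M$ is a simplicial object in germs of manifolds along $M$, with $G_0=M$, whose structure maps restrict to the identity of $M$. Morphisms are levelwise germs covering a smooth map of bases. Every simplicial manifold has such a germ along its totally degenerate simplices. We write $G|_U$ for the germ along an open set $U\subset M$, and $o:G_n\to M$ for the first vertex.

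A map $u:[m]\to[n]$ acts by $u^*$ on simplicial objects and by $u_*$ on cosimplicial ones. It is {\bf pointed} if $u(0)=0$. The pointed operators are generated by the degeneracies and the faces $d_i$ with $i>0$. We write $u':[m+1]\to[n+1]$ for the pointed map with $u'\delta_0=\delta_0u$.

In any simplicial abelian group, the operator
$$\pi_n=(1-s_0d_1)(1-s_1d_2)\cdots(1-s_{n-1}d_n)$$
is the projection onto $N_n=\bigcap_{i>0}\ker d_i$ along the degenerate elements. The {\bf tangent complex} of $G$ at $x\in M$ is $\T_xG=N(T_xG)$, with $\partial=d_0$. It has $T_xM$ in degree zero.

\begin{definition}
The germ $G$ is {\bf admissible} if for each $n$ and $x$ there are a neighborhood $U$ of $x$, a space $E_n$, and smooth fiberwise linear maps $i_n:U\times E_n\rightleftarrows TG_n|_U:p_n$ with $p_ni_n=1$ and $i_np_n=\pi_n$.
\end{definition}

This always holds if $M$ is a point. It also holds for Banach germs, since a smooth family of projections of a Banach space is locally conjugate to a constant one.

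\subsection{Graded manifolds and their points}

A {\bf test algebra} is a finite-dimensional graded commutative algebra $Z=\bigoplus_{k\ge0}Z^k$ of the form $\K\oplus\m$, with $\m$ a nilpotent ideal. Its {\bf height} is its top degree, and those of height zero are the {\bf Weil algebras}. We write $Z[\eta]$ for the result of adjoining a variable of degree zero with $\eta^2=0$.

A {\bf graded domain} $\U=(U,E)$ consists of spaces $E_k$, $k\ge0$, and an open set $U\subset E_0$. Its $Z$-points are
$$\U[Z]=\Big\{a=(a_k)\in\bigoplus_kZ^k\otimes E_k\ :\ a_0=x+\nu,\ x\in U,\ \nu\in\m\otimes E_0\Big\},$$
and we say that $a$ lies over $x$. A $V$-valued {\bf function} $f$ of degree $n$ is a graded symmetric family of smooth maps
$$f_{k_1\dots k_s}:U\times E_{k_1}\times\dots\times E_{k_s}\to V,\qquad k_i\ge1,\quad \textstyle\sum k_i=n,$$
multilinear in the last $s$ variables. Its {\bf linear part} is $f_n$ if $n\geq1$, and $Df$ if $n=0$. Extending multilinear maps by $\phi(y_1\otimes v_1,\dots,y_s\otimes v_s)=y_1\cdots y_s\otimes\phi(v_1,\dots,v_s)$, we evaluate $f$ by the finite sum
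\begin{equation}\label{eq:eval}
f(a)=\sum\frac1{j!\,s!}\,D^jf_{k_1\dots k_s}(x)(\nu,\dots,\nu;a_{k_1},\dots,a_{k_s})\in Z^n\otimes V.
\end{equation}
A family of maps $\varphi_Z$ defined on $\U[Z]$ is {\bf regular} if it is natural in $Z$, each $\varphi_Z$ is smooth, and $\varphi_{Z[\eta]}$ is the tangent map of $\varphi_Z$.

\begin{lemma}\label{lem:regular}
Formula \eqref{eq:eval} identifies functions of degree $n$ with regular families $\U[Z]\to Z^n\otimes V$. The same holds using only algebras of height $\le m$, for any $m\ge n$.
\end{lemma}

\begin{proof}
The family \eqref{eq:eval} is natural and smooth, and it is regular by the Leibniz rule. Conversely, let $\varphi$ be regular. Call a point generic if it has the form $x+\sum z_i\otimes v_i$, over the graded commutative algebra with homogeneous generators $z_1,\dots,z_s$ and relations $z_i^2=0$. Every point is the image of a point $x+\sum t_i\otimes v_i$ over a truncated graded polynomial algebra. That algebra embeds in one of the previous kind, by $t\mapsto z_1+\dots+z_N$ for each even generator with $t^{N+1}=0$. So $\varphi$ is determined by its values at generic points. Setting some of the $z_i$ to zero, we see that it is determined by the coefficients $\varphi_{k_1\dots k_s}(x;v_1,\dots,v_s)$ of $z_1\cdots z_s$, where $k_i=|z_i|$.

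These coefficients are smooth and graded symmetric. Rescaling $z_i$ shows that they are homogeneous of degree one in $v_i$, hence linear in it. By the last regularity condition, an argument with $k_i=0$ acts as a derivative in $x$. So $\varphi$ is determined by the coefficients with all $k_i\ge1$. They form a function, whose family \eqref{eq:eval} has the same coefficients. For the last claim, divide all algebras by their part of degree $>m$.
\end{proof}

A {\bf morphism} of graded domains is a regular family $\U[Z]\to\U'[Z]$. By the lemma, it is given by an $E'_k$-valued function of degree $k$ for each $k$.

\begin{lemma}\label{lem:inverse}
Let $\psi$ be a morphism whose linear part is invertible at the points $x(y)$ of a smooth family, with inverse jointly smooth in $y$ and the vector. Then $\psi$ is a bijection from the $Z$-points over $x(y)$ to those over $\psi(x(y))$, and the inverse is smooth, also in $y$. In particular, a morphism that is a diffeomorphism on bases and has smoothly invertible linear part is an isomorphism.
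\end{lemma}

\begin{proof}
Write $\psi(x(y)+\nu)=\psi(x(y))+L_y\nu+R_y(\nu)$, with $R_y$ of order at least two. Since $\m$ is nilpotent, the iteration $\nu\mapsto L_y^{-1}(\nu'-R_y(\nu))$ reaches its unique fixed point in a bounded number of steps.
\end{proof}

A {\bf graded manifold} $A$ over $M$ is a functor $Z\mapsto A[Z]$ with $A[\K]=M$, together with an atlas of natural bijections $A[Z]|_U\cong\U[Z]$ that cover charts of $M$ and have regular transition maps. Charts are understood degree by degree: each is given for algebras of height at most some $m$, and for every $m$ such charts cover $M$. We write $\mathcal O(A;V)$ for the sheaf of $V$-valued functions. An ordinary manifold $X$ is the case $E_k=0$ for $k>0$, and then $X[W]$ is its Weil bundle.

Let $\epsilon$ have degree $-1$, and let $Z^\sharp$ be the part of $Z[\epsilon]$ of non-negative degree, with differential $d(z+\epsilon z')=z'$. For a function $f$, define $Df(a)[b]$ by $f(a+\epsilon b)=f(a)+\epsilon\,Df(a)[b]$.

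\begin{definition}
A {\bf higher Lie algebroid} is a graded manifold $A$ with a regular section $a\mapsto a^\sharp$ of $A[Z^\sharp]\to A[Z]$, written in charts as $a^\sharp=a+\epsilon Q(a)$, such that
\begin{equation}\label{eq:QQ}
DQ(a)[Q(a)]=0.
\end{equation}
Morphisms are required to commute with $\sharp$. If $Y$ is a {\bf test dga}, namely a test algebra with a differential, we set $A(Y)=\{a\in A[Y]:da=Q(a)\}$.
\end{definition}

Thus $Q=(Q_k)$ is a vector field of degree one, and \eqref{eq:QQ} says that $Q^2=0$. It acts on functions by $df=Df[Q]$, so that $(df)(a)=d(f(a))$ on $A(Y)$. The {\bf tangent complex} $\T_xA$ is $E$ with the linear parts $\partial:E_{k+1}\to E_k$ of the $Q_k$. In finite dimension over $\R$ this is the usual notion, and the scalar functions form the algebra $CE(A)$.

A point $a+\epsilon b$ lies in $A(Z^\sharp)$ exactly when $b=Q(a)$ and $DQ(a)[b]=0$. Hence \eqref{eq:QQ} is equivalent to $\sharp$ being a bijection $A[Z]\to A(Z^\sharp)$.

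\begin{lemma}\label{lem:yoneda}
A natural map $\varphi:A(Y)\to A'(Y)$ comes from a unique morphism of higher Lie algebroids, provided that the induced family $f:A[Z]\cong A(Z^\sharp)\to A'(Z^\sharp)\cong A'[Z]$ is regular.
\end{lemma}

\begin{proof}
The dga map $Y\to Y^\sharp$, $y\mapsto y+\epsilon\,dy$, sends $a\in A(Y)$ to $a^\sharp$. By naturality $f=\varphi$ on $A(Y)$. Taking $Y=Z^\sharp$ gives $f(a^\sharp)=f(a)^\sharp$.
\end{proof}

\subsection{Denormalization}

We use Getzler's formula \cite{Get} for the inverse of normalization. Let $\Lambda_n$ be the exterior algebra on generators $\theta_0,\dots,\theta_n$ of degree $-1$, with $d\theta_i=1$ and $u_*\theta_i=\theta_{u(i)}$. For a non-negatively graded cochain complex $Y$, let $K(Y)^n$ be the space of cocycles of degree zero in $Y\otimes\Lambda_n$. If $Y$ is a commutative dga, then $K(Y)$ is a cosimplicial commutative algebra. Put $e_j=\theta_j-\theta_{j-1}$, and $e_\alpha=e_{j_k}\cdots e_{j_1}$ for $\alpha=\{j_1<\dots<j_k\}\subset\{1,\dots,n\}$.

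\begin{lemma}\label{lem:K}
\begin{enumerate}[a)]
\item Setting $\theta_0=0$ identifies $K(Y)^n$ with $\bigoplus_\alpha Y^{|\alpha|}e_\alpha$. In this description the product and the pointed operators do not involve the differential of $Y$.
\item The map $\iota(y)=y\,e_n\cdots e_1$, $y\in Y^n$, is an isomorphism of complexes $Y\to NK(Y)$, and it takes products to cup products.
\item If $Z$ has zero differential, then $K(Z^\sharp)^n=K(Z)^{n+1}$. Here $u_*$ corresponds to $u'_*$, and the map $K(Z^\sharp)^n\to K(Z)^n$ induced by $\epsilon\mapsto0$ through a) corresponds to $s^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse in a) is $c\mapsto d(\theta_0c)$. The kernel of $s^{j-1}$ is the sum of the terms with $j\in\alpha$, so $\iota$ is bijective. With $w_n=\theta_n\cdots\theta_0$, the cocycle corresponding to $\iota(y)$ is $d(yw_n)$. Since $\delta w_n=(-1)^{n+1}dw_{n+1}$, we get $\delta\iota(y)=d(dy\,w_{n+1})=\iota(dy)$. For $y\in Y^p$ and $y'\in Y^q$, the back factor of $\iota(y)\cup\iota(y')$ equals $y'\theta_{p+q}\cdots\theta_{p+1}$ modulo $\theta_p$. The front factor $y\theta_p\cdots\theta_1$ annihilates $\theta_p$ modulo $\theta_0$, so the product is $\iota(yy')$. For c), rename $\epsilon,\theta_0,\dots,\theta_n$ as $\theta_0,\dots,\theta_{n+1}$.
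\end{proof}

\section{The differentiation functor}

In this section $G$ is an admissible simplicial germ over $M$. We build $A_G$ from its points, and then identify its functions with a quotient of the normalized cochains.

\subsection{Normal coordinates}

We first construct the underlying graded manifold. Applying $\pi_n$ to a chart will give a local substitute for a frame.

\begin{definition}
For a test algebra $Z$, let $A_G[Z]$ be the set of families $\xi_n\in G_n[K(Z)^n]$, lying over a common point of $M$, such that $u^*\xi_n=u_*\xi_m$ for every pointed $u:[m]\to[n]$.
\end{definition}

Let $\C^n_N(G;V)$ be the sheaf on $M$ of germs of smooth maps $f:G_n\to V$ with $fs_j=0$ for all $j$. For such an $f$, the element $f(\xi_n)$ is normalized. We define the {\bf van Est map} by
$$f(\xi_n)=\iota\big(\ve(f)(\xi)\big),\qquad \ve(f)(\xi)\in Z^n\otimes V.$$

\begin{lemma}
Near each $x\in M$ there are normalized $E_n$-valued $n$-cochains $r_n$ such that $r_0$ is a chart and $Dr_n=p_n$ along $M$. We call them {\bf normal coordinates}.
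\end{lemma}

\begin{proof}
Take any chart $r_0$ and $p_0=Dr_0$. For $n\ge1$, work in a chart of $G_n$ around $x$, set $g(z)=(p_n)_{o(z)}(z-o(z))$, and let $r_n=\pi_n^*g$. This is a combination of pullbacks of $g$ by simplicial operators, and it is normalized because $\pi_ns_j=0$. Along $M$ its derivative is $p_n(1-Do)\pi_n=p_n$.
\end{proof}

Let $\Gamma_n=\prod_{k\le n}{\rm Hom}(\Lambda^k\langle\theta_1,\dots,\theta_n\rangle,E_k)$, with pointed maps acting through $\theta_i\mapsto\theta_{u(i)}$ and $\theta_0=0$. An element $\zeta\in\Gamma_n$ has one component $\zeta_\sigma=\zeta(\theta_{\sigma(k)}\cdots\theta_{\sigma(1)})$ for each pointed injection $\sigma:[k]\to[n]$. We have $(u^*\zeta)_\sigma=\zeta_{u\sigma}$, which is understood to be zero if $u\sigma$ is not injective. Near $x$, define
$$\psi_n:G_n\to\Gamma_n,\qquad \psi_n(z)_\sigma=r_k(\sigma^*z).$$

\begin{proposition}\label{prop:chart}
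\begin{enumerate}[a)]
\item The $\psi_n$ commute with pointed operators. For $y\in M$ near $x$ and any Weil algebra $W$, the map $\psi_n$ is a bijection from the $W$-points over $y$ to those over $\psi_n(y)$.
\item The maps $\xi\mapsto a=(\ve(r_k)(\xi))_k$ are the charts of a graded manifold structure on $A_G$, functorial in $G$.
\item Each $\ve(f)$ is a function on $A_G$, with linear part $Df|_{N_n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim holds because the $r_k$ are normalized. By Dold--Kan, an $n$-simplex of a simplicial abelian group $X$ is a chain map $N\mathbb Z\Delta^n\to NX$. Such a map is freely determined by its values on the faces that contain the vertex $0$. Thus $v\mapsto(\pi_k\sigma^*v)_\sigma$ is an isomorphism $X_n\to\prod_\sigma N_kX$. Its inverse is natural in $X$, so it is given by integer combinations of simplicial operators. Therefore $D\psi_n=(p_k\sigma^*)_\sigma$ is smoothly invertible along $M$, and a) follows from Lemma \ref{lem:inverse}.

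For b), let $Z$ have height $\le m$, and let $r_0,\dots,r_m$ be defined along $U$. Over a given $y\in U$, complete them by germs $r_k$, $k>m$. By a), the $\xi$ over $y$ correspond to the families $\zeta_n=\psi_n(\xi_n)\in K(Z)^n\otimes\Gamma_n$ over $\psi_n(y)$ satisfying $u_*\zeta_{l,\sigma}=\zeta_{n,u\sigma}$ for pointed $u:[l]\to[n]$. This condition holds if and only if each $\zeta_{k,\id}$ is normalized and $\zeta_{n,\sigma}=\sigma_*\zeta_{k,\id}$. Hence the elements $\zeta_{k,\id}=\iota(a_k)$ can be chosen freely, and
\begin{equation}\label{eq:zeta}
\psi_n(\xi_n)(e_\alpha)=a_{|\alpha|}\,e_\alpha.
\end{equation}
So $\xi\mapsto a$ is a bijection. By \eqref{eq:zeta} and Lemma \ref{lem:inverse}, $\xi_n$ is a smooth function of $a$. Its tangent map solves \eqref{eq:zeta} over $Z[\eta]$, so by uniqueness $\xi_n$ is regular in $a$. It follows that every $\ve(f)$ is regular. This applies in particular to other normal coordinates and to their pullbacks along simplicial maps, proving b).

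Finally, take $Z=\K\oplus\K z$ with $|z|=n\geq 1$, and $a=r_0(y)+z\otimes v$. Then $K(Z)^n$ is the algebra of dual numbers, and \eqref{eq:zeta} shows that $\xi_n$ is the tangent vector $i_n(y,v)$. This gives c).
\end{proof}

\subsection{The homological vector field}

We now bring in the zeroth face. If $Y$ is a test dga, call $\xi\in A_G[Y]$ {\bf simplicial} if $u^*\xi_n=u_*\xi_m$ for all $u$, pointed or not. Using Lemma \ref{lem:K}c), set
$$\xi^\sharp_n=d_0\xi_{n+1}\in G_n[K(Z^\sharp)^n],\qquad \xi\in A_G[Z].$$

\begin{proposition}\label{prop:Q}
This makes $A_G$ a higher Lie algebroid, functorial in $G$, with tangent complex $\T G$. The set $A_G(Y)$ consists of the simplicial families. The van Est map satisfies $\ve\,\delta=d\,\ve$ and takes cup products to products.
\end{proposition}

\begin{proof}
Put $Q_k=\ve(\delta r_k)$, and let $\xi\in A_G[Y]$ have coordinates $a$. Since $\xi$ commutes with the positive faces,
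$$\iota(Q_k(a)-da_k)=(\delta r_k)(\xi_{k+1})-\delta(r_k(\xi_k))=r_k(d_0\xi_{k+1})-r_k(d^0\xi_k).$$
So $da=Q(a)$ if $\xi$ is simplicial. Conversely, suppose $da=Q(a)$. For a pointed injection $\sigma:[k]\to[n]$, the relation $\delta_0\sigma=\sigma'\delta_0$ gives
$$r_k(\sigma^*d_0\xi_{n+1})=\sigma'_*\,r_k(d_0\xi_{k+1})=\sigma'_*\,r_k(d^0\xi_k)=r_k(\sigma^*d^0\xi_n).$$
Thus $d_0\xi_{n+1}$ and $d^0\xi_n$ have the same image under $\psi_n$. They are therefore equal, and $\xi$ is simplicial.

For $\xi\in A_G[Z]$, the family $\xi^\sharp$ is simplicial, since $u^*d_0\xi_{n+1}=d_0u'^*\xi_{n+1}=u'_*d_0\xi_{m+1}$. It reduces to $\xi$ modulo $\epsilon$, since $s^0d_0\xi_{n+1}=d_0s_0\xi_n=\xi_n$. Its coordinates are thus of the form $a+\epsilon b$, and by the first paragraph $b=Q(a+\epsilon b)$. This says that $b=Q(a)$ and that \eqref{eq:QQ} holds.

Simplicial maps commute with $\sharp$. The linear part of $Q_k$ is $D(\delta r_k)|_{N_{k+1}}=p_k\partial$. For simplicial $\xi$, evaluation $f\mapsto f(\xi_n)$ is cosimplicial and multiplicative. Applying this to $\xi^\sharp$ and using Lemma \ref{lem:K}b) proves the last sentence.
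\end{proof}

\begin{remark}\label{rmk:trunc}
For algebras of height $\le m$, the last two proofs work with finite families $(\xi_n)_{n\le m+1}$, and $\xi^\sharp$ is then needed only for $n\le m$. So this part of $A_G$ is defined, and functorial, for germs truncated at level $m+1$.
\end{remark}

\subsection{The differentiating ideal and the Differentiation Theorem}

Here we compute the kernel and the image of $\ve$. Let $W_n=\K[\eta_1,\dots,\eta_n]/(\eta_1^2,\dots,\eta_n^2)$.

\begin{definition}
A point $c\in G_n[W_n]$ over $y\in M$ is {\bf adapted} if $o(c)=y$ and $c|_{\eta_j=0}$ lies in the image of $s_{j-1}$ for every $j$. Let $J^n\subset\C^n_N(G;V)$ consist of the cochains that vanish at all adapted points. The {\bf differentiating ideal} is $\hat J=J+\delta J$.
\end{definition}

The value of a normalized cochain at an adapted point is a mixed derivative $\partial_1\cdots\partial_n$, with one direction for each degeneracy. To compute it we use the $E_{|\alpha|}$-valued coordinates $x_\alpha=\psi_n(\cdot)(e_\alpha)$ on $G_n$. By Proposition \ref{prop:chart}a), a Weil point is in the image of $s_{j-1}$ if and only if $x_\alpha$ vanishes on it for all $\alpha\ni j$. So $c$ is adapted if and only if $x_\emptyset(c)$ is constant and each $x_\alpha(c)$ is divisible by $\eta_\alpha=\prod_{j\in\alpha}\eta_j$.

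Given a sequence $P=(\alpha_1,\dots,\alpha_s)$ of nonempty subsets and a smooth family $\phi$ of multilinear maps, define the {\bf monomial}
$$m_P(\phi)=\phi(x_\emptyset;x_{\alpha_1},\dots,x_{\alpha_s}).$$
It is normalized if $P$ covers $\{1,\dots,n\}$, and it lies in $J$ if moreover two of the subsets overlap. For an ordered partition $P$, with $k_i=|\alpha_i|$, define a sign by $e_{\alpha_s}\cdots e_{\alpha_1}=\sgn(P)\,e_n\cdots e_1$. Then \eqref{eq:zeta} gives
\begin{equation}\label{eq:mono}
\ve(m_P(\phi))(a)=\sgn(P)\,\phi(a_0;a_{k_1},\dots,a_{k_s}).
\end{equation}

\begin{lemma}\label{lem:taylor}
Modulo $J$, every normalized cochain is locally a sum of monomials $m_P(\phi)$ with $P$ a partition. Moreover $\ve(J)=0$.
\end{lemma}

\begin{proof}
Let $f$ be normalized and $P=(\alpha_1,\dots,\alpha_s)$ any sequence of nonempty subsets. Take commuting variables $z_i$ of square zero, and let $c$ be the point with $x_\emptyset=r_0(y)$ and $x_\alpha=\sum_{\alpha_i=\alpha}z_i\otimes v_i$ for $\alpha\neq\emptyset$. Let $f_P(r_0(y);v_1,\dots,v_s)$ be the coefficient of $z_1\cdots z_s$ in $f(c)$. As in Lemma \ref{lem:regular}, it is smooth and multilinear. It vanishes unless $P$ is a covering, for otherwise $c$ is degenerate.

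Let $f'=\sum m_P(f_P)$, with one ordering of each partition in the sum. Every term of $f(c)-f'(c)$ contains a factor $z_iz_j$ with $\alpha_i\cap\alpha_j\ne\emptyset$. So $f=f'$ at any point obtained from $c$ by a substitution that kills such products. Adapted points arise in this way, with $z_i$ replaced by a multiple of $\eta_{\alpha_i}$. Hence $f-f'\in J$.

By \eqref{eq:zeta}, the points $\xi_n$ with $Z^0=\K$ also arise in this way. Since such algebras suffice to determine a function, $\ve(f)=\ve(f')$. Finally, if $f\in J$, substituting $z_i=\eta_{\alpha_i}$ shows that $f_P=0$ for every partition $P$, so $f'=0$.
\end{proof}

The next relation and its proof are adapted from \cite[Lemma 3.2.8]{CdH}.

\begin{lemma}\label{lem:transp}
Let $j$ and $j+1$ lie in different blocks of a partition $P$, and let $P'$ be obtained by exchanging them. Then $m_P(\phi)+m_{P'}(\phi)\in\hat J$.
\end{lemma}

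\begin{proof}
Identifying $j$ with $j+1$ turns $P$ into a covering $\bar P$ of $\{1,\dots,n-1\}$ with a single overlap, at $j$. So $g=m_{\bar P}(\phi)$ lies in $J^{n-1}$. Let $c\in G_n[W_n]$ be adapted, and consider the two arguments of $g(d_ic)$ whose subsets contain $j$. If $i<j$, both are divisible by $\eta_{j+1}$, because $d_is_j=s_{j-1}d_i$. If $i>j$, both are divisible by $\eta_j$, because $d_is_{j-1}=s_{j-1}d_{i-1}$. In either case $g(d_ic)=0$.

The coface $d^j$ sends $e_j$ to $e_j+e_{j+1}$ and relabels the other $e_i$. So $gd_j$ is the sum of $m_P(\phi)$, $m_{P'}(\phi)$ and two monomials with an overlap, which vanish at $c$. Thus $\delta g\equiv(-1)^j(m_P(\phi)+m_{P'}(\phi))$ modulo $J$.
\end{proof}

\begin{theorem}[Differentiation]\label{thm:diff}
Let $G$ be an admissible simplicial germ, real or complex, modeled on locally convex spaces. Its tangent complex carries a higher Lie algebroid $A_G=\Lie(G)$, functorial in $G$, and for every space $V$ the van Est map induces an isomorphism of complexes of sheaves
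$$\C_N(G;V)/\hat J\xrightarrow{\ \sim\ }\mathcal O(A_G;V).$$
For $V=\K$ it is an isomorphism of differential graded algebras.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Q} and Lemma \ref{lem:taylor}, $\ve$ is a multiplicative chain map that kills $\hat J$. It remains to invert it locally.

The exchanges in Lemma \ref{lem:transp} reverse $\sgn(P)$, and they connect any two ordered partitions with the same sequence of block sizes. So the class $[\phi]$ of $\sgn(P)m_P(\phi)$ modulo $\hat J$ does not depend on $P$. Permuting the blocks together with the arguments of $\phi$ preserves the monomial and multiplies $\sgn(P)$ by the Koszul sign. Hence $[\phi]$ is unchanged by graded symmetrization of $\phi$. By Lemma \ref{lem:taylor}, the map
$$\mathcal O(A_G;V)\to\C_N(G;V)/\hat J,\qquad f\mapsto\sum\tfrac1{s!}\,[f_{k_1\dots k_s}],$$
defined in a chart, is therefore surjective. By \eqref{eq:mono}, following it by $\ve$ gives the identity. So both maps are bijective.
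\end{proof}

\begin{remark}
Let $G$ be a finite-dimensional real simplicial manifold. The ideal of \cite{CdH} is the differential ideal generated by the normalized cochains lying in the square of the vanishing ideal of some $s_{j-1}(G_{n-1})$. These cochains vanish at adapted points. So $\ve$ induces a dga map from their quotient to the functions on $A_G$. It is the identity in degree zero and on indecomposables, hence an isomorphism.
\end{remark}

\begin{example}\label{ex:fail}
Let $G$ be the nerve of the additive group of an infinite-dimensional real Hilbert space. A finite sum of products of functions vanishing at $0$ has a Hessian of finite rank there. So the $1$-cochain $\|x\|^2$ is not in the ideal of \cite{CdH}, although its linear part is zero, and that quotient is too large. For the pair groupoid of $\mathbb{CP}^1$, the second jet of a holomorphic frame would be a holomorphic connection on $T\mathbb{CP}^1$, so no such frame exists.
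\end{example}

\subsection{Differentiation of simplicial graded manifolds}

The construction also applies when the $G_n$ are themselves graded manifolds. The linear parts of the structure maps then give a simplicial vector bundle $T^jG$ over the base $M$ of $G_0$, for each internal degree $j\ge0$, and admissibility refers to all of these.

Let $\mathbb D_\bullet$ be the nerve of the pair groupoid of the odd line, so that $\mathbb D_n$ has function algebra $\Lambda_n$. For a graded manifold $S$, a map $S\times\mathbb D_n\to G_n$ is a regular family $S[Z]\to G_n[(Z\otimes\Lambda_n)^{\ge0}]$.

\begin{corollary}\label{cor:graded}
For an admissible simplicial graded manifold $G$ there is a higher Lie algebroid $A_G$, with $\T_mA_G=\bigoplus_{n+j=m}N_n(T^jG)$, such that maps of graded manifolds $S\to A_G$ correspond naturally to simplicial maps $S\times\mathbb D_\bullet\to G$.
\end{corollary}

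\begin{proof}
Replace $K(Y)^n$ by the test algebra of all cocycles of non-negative degree in $Y\otimes\Lambda_n$. Its normalized part in degree $j$ is $Y^{n+j}e_n\cdots e_1$, and the computation in Lemma \ref{lem:K} gives $\delta\iota=(-1)^j\iota\,d$ there. Normal coordinates $r_{n,j}$ of internal degree $j>0$ are obtained by applying $p_n$, and then $\pi_n^*$, to the coordinates of degree $j$ in a chart of $G_n$. The linear part of $\psi_n$ is invertible in each internal degree, and Lemma \ref{lem:inverse} was stated for graded domains. So the charts and the vector field are obtained exactly as in Propositions \ref{prop:chart} and \ref{prop:Q}, with $Q_{n,j}=(-1)^j\ve(\delta r_{n,j})$.

Setting $\epsilon=0$ is a cosimplicial isomorphism $K(Z^\sharp)^n\to(Z\otimes\Lambda_n)^{\ge0}$, with inverse $c\mapsto d(\epsilon c)$. Thus $A_G[Z]\cong A_G(Z^\sharp)$ is the set of simplicial families in $G_n[(Z\otimes\Lambda_n)^{\ge0}]$. The coordinates $a$ and the points $\xi_n$ are regular functions of each other, and the result follows.
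\end{proof}

On $\mathbb N$-graded test manifolds, this is the representability for simplicial $N$-manifolds conjectured by Dorsch \cite[Conj.~5.58]{Do2}.

\section{The uniqueness theorem}

In this section we show that the tangent complex determines the differentiation functor. We let $\C$ be one of the following categories:
\begin{enumerate}[(i)]
\item a full subcategory of finite-dimensional real simplicial manifolds containing the simplicial vector spaces, for instance that of higher Lie groupoids;
\item the category of all admissible, all Banach, or all finite-dimensional simplicial germs over $\K$.
\end{enumerate}
Cochains are global in case (i) and are germs along the base in case (ii). The spaces $V$ are of the kind on which $\C$ is modeled.

\subsection{The van Est map of a lift}

We begin by attaching a van Est map to any candidate functor. The device of differentiating the map that classifies a cochain is used for \v Severa's functor in \cite[\S5]{Do2}, where it is credited to Ryvkin.

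\begin{definition}
A {\bf lift of the tangent complex} is a functor $F$ from $\C$ to higher Lie algebroids, together with natural identifications of the base of $F(G)$ with $G_0$ and of the complex of vector bundles $\T F(G)$ with $\T G$. In degree zero, the latter is the identity of $TG_0$.
\end{definition}

In case (ii), Lemma \ref{lem:inverse} gives $F(G|_U)=F(G)|_U$, so we may work locally.

Let $L_n(V)$ be the simplicial vector space $[q]\mapsto C^n_N(\Delta^q;V)$, and let $L_n=L_n(\K)$. Normalized $V$-valued $n$-cochains on $G$ correspond to maps $G\to L_n(V)$, by pulling back a universal cochain $w$. The tangent complex of $L_n(V)$ is $V\xrightarrow{\id}V$, in degrees $n+1$ and $n$.

For $n\ge1$, the base of $F(L_n(V))$ is a point, and a function of degree $n$ on it is the same as its linear part. Let $t$ be the function with linear part $Dw$. For $n=0$, let $t=w$. For a normalized cochain $f$ on $G$, regarded as a map to $L_n(V)$, set
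$$\vf(f)=F(f)^*t.$$

\begin{lemma}\label{lem:v}
The map $\vf$ is linear, natural in $G$ and in $V$, and the identity in degree zero. The linear part of $\vf(f)$ is $Df|_{N_n}$, and $\vf\delta=d\vf$. On a finite product $\prod L_{n_i}(V_i)$, the functions $t_i=\vf(w_i)$ and $dt_i$ form a global chart of its image under $F$.
\end{lemma}

\begin{proof}
Naturality in $G$ and the claims about degree zero and linear parts follow from the definitions. Linearity and naturality in $V$ are identities between functions of degree $n$ on $F(L_n(V\times V))$ and $F(L_n(V))$, so they can be checked on linear parts.

By Hahn--Banach and naturality, it suffices to prove $\vf(\delta w)=dt$ on $F(L_n)$. Both sides have linear part $Dw\circ\partial$. A function of degree $n+1$ on $F(L_n)$ could have a further component only if $n=1$. That component would be an alternating bilinear form on a line, hence zero. The last claim follows from Lemma \ref{lem:inverse}.
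\end{proof}

\subsection{Multiplicativity and the Uniqueness Theorem}

The key point is that $\vf$ respects pointwise products. The proof starts with a homogeneity argument, as in the theory of natural operators \cite{KMS}.

Write $C(G)$ for the cosimplicial algebra of all scalar cochains, and $CE(F(G))$ for the dga of scalar functions on $F(G)$. By Dold--Kan, $C(G)\cong K(C_N(G))$ as cosimplicial vector spaces. So $\vf$ extends to a natural cosimplicial linear map
$$\hat\vf:C(G)\to K(CE(F(G))),$$
and likewise for $V$-valued cochains.

\begin{proposition}\label{prop:mult}
The map $\hat\vf$ is a morphism of cosimplicial algebras.
\end{proposition}

\begin{proof}
First consider any natural bilinear operation $b:C^p_N(G)\times C^q_N(G)\to CE^n(F(G))$. It is determined by the function $b(w,w')$ on $F(L_p\times L_q)$, where we have coordinates $t,dt,t',dt'$. Rescaling the first factor rescales $t$ and $dt$, and similarly for the second. By bilinearity, $b(w,w')$ is then a linear combination of $tt'$, $dt\,t'$, $t\,dt'$ and $dt\,dt'$. Therefore
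\begin{equation}\label{eq:bilinear}
b=0\ \text{ if }n<p+q,\qquad b(f,g)=c\,\vf(f)\vf(g)\ \text{ for a constant $c$ if }n=p+q.
\end{equation}

Now let $\mu(f\otimes g)=\hat\vf(fg)-\hat\vf(f)\hat\vf(g)$. This is a natural cosimplicial map on $C(G)\otimes C(G)$, and it vanishes if $f=1$ or $g=1$, since $\hat\vf(1)=1$. We show by induction on $n$ that it vanishes on normalized tensors of degree $n$. These are spanned by the $fe_\alpha\otimes ge_\beta$ with $f,g$ normalized and $\alpha\cup\beta=\{1,\dots,n\}$. Fix $\alpha$ and $\beta$, of sizes $p$ and $q$, and apply \eqref{eq:bilinear} to $b(f,g)=\mu(fe_\alpha\otimes ge_\beta)$. Only the case $p+q=n$ remains, and we must show that $c=0$.

If $p=0$ or $q=0$, take $f=1$ or $g=1$. This also starts the induction. Otherwise take $G=L_{p-1}\times L_{q-1}$. Let $X,X'\subset C(G)$ be the cosimplicial subspaces with normalizations $\langle w,\delta w\rangle$ and $\langle w',\delta w'\rangle$. The complex $N(X\otimes X')$ is acyclic by Eilenberg--Zilber, and it vanishes above degree $p+q=n$. So $(\delta w)e_\alpha\otimes(\delta w')e_\beta$ is a coboundary, and $\mu$ kills it by the inductive hypothesis. This reads $c\,dt\,dt'=0$, whence $c=0$.
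\end{proof}

\begin{theorem}[Uniqueness]\label{thm:uniq}
For every lift $F$ of the tangent complex on $\C$, there is a unique natural isomorphism $F\cong\Lie$ inducing the identity on bases and tangent complexes.
\end{theorem}

\begin{proof}
Let $a\in F(G)(Y)$ lie over $x$, and write $\hat a(f)=\hat\vf(f)(a)\in K(Y)^n\otimes V$. We claim that there is a unique $\xi_n\in G_n[K(Y)^n]$ over $x$ with
\begin{equation}\label{eq:point}
\hat a(f)=f(\xi_n)\qquad\text{for all $n$-cochains }f.
\end{equation}
On scalar cochains, $\hat a$ is an algebra map lifting evaluation at $x$, by Proposition \ref{prop:mult}. In case (i), such a map is a Weil point.

In case (ii), it suffices to show that $\hat a(\phi\circ f)=\phi(\hat a(f))$ for every smooth $\phi$ defined near $f(x)$. Indeed, we can then take for $f$ a chart of $G_n$ and set $\xi_n=f^{-1}(\hat a(f))$. By naturality we may assume that $f$ is the universal $V$-valued $n$-cochain, defined on $\Pi(V)=\prod_\alpha L_{|\alpha|}(V)$. The coordinates of $a$ in the chart of Lemma \ref{lem:v} involve finitely many vectors. So $a$ comes from $F(\Pi(V'))$ for a finite-dimensional $V'\subset V$, and we may assume $V=V'$. By Hahn--Banach we may also take $\phi$ to be scalar. The identity now follows from multiplicativity and Taylor's formula, whose remainder lies in a high power of the maximal ideal.

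Since $\hat a$ is cosimplicial, \eqref{eq:point} shows that $\xi$ is simplicial. We obtain a map $F(G)(Y)\to A_G(Y)$, natural in $G$ and $Y$, given in normal coordinates by the functions $\vf(r_k)$. In case (i) we make the $r_k$ global using bump functions. By Lemma \ref{lem:yoneda} this is a morphism of higher Lie algebroids. It is the identity on the base and on the tangent complex by Lemma \ref{lem:v}, and so it is an isomorphism by Lemma \ref{lem:inverse}.

Any isomorphism as in the statement pulls $\ve(w)$ back to $t$, by the definition of $t$. By naturality it pulls $\ve(r_k)$ back to $\vf(r_k)$, so it is the one we constructed.
\end{proof}

\section{The inversion theorem}

From now on all spaces are Banach spaces over $\K$. We construct the integration functor, and compare both of its composites with $\Lie$ to the identity.

An {\bf equivalence} of non-negatively graded chain complexes is a chain homotopy equivalence by bounded maps. We use the same word for simplicial Banach spaces, through normalization. A map is an equivalence if and only if ${\rm Hom}(E,-)$ turns it into a quasi-isomorphism for every Banach space $E$, as one sees by contracting its cone degree by degree. So the usual comparison lemma carries over from abelian groups: a map of first quadrant double complexes, or of bisimplicial spaces, that is an equivalence on all rows or on all columns is an equivalence on total complexes, or on diagonals.

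A morphism of simplicial germs or of higher Lie algebroids is a {\bf weak equivalence} if it is a diffeomorphism on bases and an equivalence on every $\T_x$.

\subsection{The integration functor}

Here we extend the local part of the construction of \v Severa and \v Sira\v n \cite{SS} to Banach algebroids, using their Kuranishi map, and we compute its tangent complex.

Fix an integer $\ell\ge1$, and let $Z_n=\Lambda(\R^n)^*\otimes\K$. Consider the $C^\ell$ maps $a:\Delta^n\to A[Z_n]$ from the geometric simplex whose image lies in some chart. In that chart they form an open subset of
$$\E=\bigoplus_k\Omega^k_{\ell}(\Delta^n;E_k),$$
where the subscript is the class of differentiability. Composition with a smooth map is smooth on spaces of $C^\ell$ maps, so they form a Banach manifold. It contains $M$ as the constant maps. By \eqref{eq:eval} and the Leibniz rule, $d(f(a))=Df(a)[da]$ for every function $f$. Hence the subset
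$$(\Int A)_n=\{a: da=Q(a)\}$$
is well defined and is preserved by morphisms of algebroids. Simplicial operators act by pullback.

\begin{proposition}\label{prop:int}
Near $M$, each $(\Int A)_n$ is a Banach manifold, so $\Int$ is a functor to simplicial germs. For a Weil algebra $W=\K\oplus\m$, the $W$-points of $(\Int A)_n$ over $x$ are the $a\in x+\m\otimes\E$ with $da=Q(a)$, where $Q$ is evaluated pointwise in $Z_n\otimes W$.
\end{proposition}

\begin{proof}
Let $h$ be the radial homotopy operator towards the vertex $0$. It is bounded on forms of each class $C^j$, and $dh+hd=1$ on $C^1$ forms of positive degree. Put
$$\kappa(a)=a-hQ(a)\in\E,\qquad R(a)=da-Q(a)\in\E'=\bigoplus_k\Omega^{k+1}_{\ell-1}(\Delta^n;E_k).$$
Using \eqref{eq:QQ},
$$d\kappa(a)=R(a)+h\,DQ(a)[da]=\big(1+h\,DQ(a)\big)R(a).$$
At a constant map $x$, the derivative of $\kappa$ is $1-h\partial$, and the operator $1+hDQ(x)$ on $\E'$ is $1+h\partial$. Both are invertible, since $\partial$ lowers $k$. So near $x$ the map $\kappa$ is a diffeomorphism, and $R(a)=0$ if and only if $d\kappa(a)=0$. The same equivalence holds for $W$-points over $x$. Thus $\kappa$ is a chart identifying the solutions with an open subset of the closed subspace $\ker d\subset\E$.
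\end{proof}

For a chain complex $\T$, let $K\T$ be the corresponding simplicial space. Its $n$-simplices are the families of normalized cochains $c_k\in C^k_N(\Delta^n;\T_k)$ with $\delta c_k=\partial c_{k+1}$, and $N_nK\T=\T_n$ by evaluation on the top face. The space $T_x(\Int A)_n$ consists of the forms with $da_k=\partial a_{k+1}$. By Stokes' theorem, integration over the faces is a natural simplicial map
$$I:T_x\Int A\to K\T_xA.$$

\begin{proposition}\label{prop:I}
The map $I$ is an equivalence, and it is the identity in degree zero.
\end{proposition}

\begin{proof}
Write $\T=\T_xA$, and let $\Omega$ denote the $C^\ell$ forms with $C^\ell$ differential. Consider the complex $\F^j_n=\bigoplus_k\Omega^{k+j}(\Delta^n;\T_k)$, with differential $d-(-1)^j\partial$. Its cocycles of degree zero form $\mathcal Z_n=T_x(\Int A)_n$. Let ${\rm Tot}$ be the total complex of the normalization of the simplicial chain complex
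$$\cdots\to\F^{-2}_\bullet\to\F^{-1}_\bullet\to\mathcal Z_\bullet.$$
For each $n$, the operator $h$ contracts this complex onto the constant functions, which form a copy of $\T$ up to signs. So $\T\to{\rm Tot}$ is an equivalence.

On the other hand, each $\Omega^k(\Delta^\bullet;E)$ is contractible. Indeed, if $t$ is the coordinate on $\Delta^1$, then $(u:[n]\to[1],\ \omega)\mapsto u^*(t)\,\omega$ is a simplicial homotopy between zero and the identity. So $N\mathcal Z\to{\rm Tot}$ is an equivalence too.

Both conclusions also hold with normalized cochains in place of forms, because simplices are acyclic and $C^k_N(\Delta^\bullet;E)=L_k(E)$ is contractible. Integration maps one double complex to the other and is the identity on $\T$. It is therefore an equivalence on ${\rm Tot}$, and hence on $N\mathcal Z$.
\end{proof}

\subsection{Differentiating the integral}

To map $A$ to $\Lie(\Int A)$ we must turn infinitesimal simplices into geometric ones. The following formula is a graded version of Kock's affine combinations of neighboring points \cite{Koc}.

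Let $t_0,\dots,t_n$ be the barycentric coordinates, and let $Y$ be a test dga. The graded commutative algebra $\Omega(\Delta^n)\otimes Y\otimes\Lambda_n$ has two differentials: the de Rham differential $d_\Delta$, and the differential $d$ of $Y\otimes\Lambda_n$. Set
$$\tau=\sum_it_i\theta_i,\qquad\omega=\sum_i\theta_i\,d_\Delta t_i,\qquad\gamma_n(y)=\omega^k(y-\tau\,dy)\quad\text{for }y\in Y^k.$$

\begin{lemma}\label{lem:gamma}
The map $\gamma_n$ is a dga morphism $Y\to(\Omega(\Delta^n)\otimes K(Y)^n,d_\Delta)$, and $(u^*\otimes1)\gamma_n=(1\otimes u_*)\gamma_m$ for every $u:[m]\to[n]$. Moreover $\int_{\Delta^n}\gamma_n(y)=\iota(y)$ for $y\in Y^n$.
\end{lemma}

\begin{proof}
We have $d\tau=1$, $d_\Delta\tau=-\omega$ and $d\omega=d_\Delta\omega=0$. So $\gamma_n(y)=d(\omega^k\tau y)$ is a $k$-form with values in $K(Y)^n$, and $d_\Delta\gamma_n(y)=\omega^{k+1}dy=\gamma_n(dy)$. The map is multiplicative because $\omega$ is even and $\tau^2=0$. Compatibility with $u$ follows from $u^*t_j=\sum_{u(i)=j}t_i$. Finally, for $y\in Y^n$, modulo $\theta_0$ we have
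$$\gamma_n(y)=y\,\omega^n=n!\,y\,\theta_n\cdots\theta_1\,d_\Delta t_1\cdots d_\Delta t_n.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:unit}
There is a natural weak equivalence $\gamma:A\to\Lie(\Int A)$ over the identity of $M$.
\end{proposition}

\begin{proof}
Let $a\in A(Y)$. At each point of $\Delta^n$, the map $\gamma_n$ is a morphism of test algebras $Y\to Z_n\otimes K(Y)^n$. So $\xi_n=\gamma_n(a)$ is defined independently of charts and naturally in $A$, and
$$d_\Delta\xi_n=\gamma_n(da)=\gamma_n(Q(a))=Q(\xi_n).$$
By Proposition \ref{prop:int} and Lemma \ref{lem:gamma}, $\xi$ is a simplicial family of points of $\Int A$. By Proposition \ref{prop:Q}, it is an element of $\Lie(\Int A)(Y)$. In a chart, $\xi_n$ is a continuous linear function of $a$, and its formula commutes with adjoining $\eta$. Lemma \ref{lem:yoneda} therefore gives a morphism $\gamma$.

To compute its linear part in degree $n\ge1$, take $Z=\K\oplus\K z$ with $|z|=n$, and $a=(x+z\otimes v)^\sharp$. The image of $v$ is the tangent vector to $(\Int A)_n$ given by $\xi_n$ modulo $\epsilon$. The $n$-form component of $\xi_n$ is $\gamma_n(z)\otimes v$, whose integral is $\iota(z)\otimes v$. Hence $I\circ\T_x\gamma=\id$, and we conclude by Proposition \ref{prop:I}.
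\end{proof}

\begin{remark}
For a finite-dimensional real $A$, the germ $\Int A$ is that of the Kan simplicial Banach manifold of \cite{SS}, which over a point is the one of \cite{Hen}. So these integrations differentiate back to $A$, up to a natural weak equivalence.
\end{remark}

\subsection{The d\'ecalage and the Inversion Theorem}

For the other composite we use a nonlinear version of the interpolating double complex of \cite[\S4.1]{CdH}. Illusie's d\'ecalage \cite{Ill} is the bisimplicial object $(\Dec_pG)_q=G_{p+q+1}$, indexed by the joins $[p]*[q]$. Restriction to the left and right factors gives augmentations
$$\lambda:\Dec_pG\to G_p,\qquad\rho:\Dec_pG\to G,$$
where $G_p$ is regarded as a constant simplicial object.

\begin{definition}\label{def:holift}
Let $\C$ be a full subcategory of simplicial Banach manifolds that is closed under all the $\Dec_p$. A {\bf homotopy lift of the tangent complex} is a functor $F$ from $\C$ to Banach higher Lie algebroids such that $F(G)$ has base $G_0$, naturally, together with a zigzag of equivalences between $\T_xF(G)$ and $\T_xG$. The zigzag must be natural in the pair $(G,x)$, and in degree zero it must consist of identities of $T_xG_0$.
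\end{definition}

\begin{proposition}\label{prop:dec}
Let $F$ be a homotopy lift and $G\in\C$, or let $F=\Lie$ and $G$ be any simplicial Banach germ. Then there are a simplicial germ $\tilde G$ over $M=G_0$ and weak equivalences $G\leftarrow\tilde G\to\Int F(G)$ over the identity, all natural in $G$.
\end{proposition}

\begin{proof}
Let $B_{p,q}$ be the germ along $M\subset G_{p+1}$ of $(\Int F(\Dec_pG))_q$. This also makes sense when $G$ is only a germ and $F=\Lie$. Indeed, by Remark \ref{rmk:trunc}, $B_{p,q}$ involves only finitely many levels of $\Dec_pG$, and these are defined over a common neighborhood of $M$ in $G_{p+1}$. By functoriality, $B$ is a bisimplicial object in germs along $M$, with an augmentation $\rho:B_{p,\bullet}\to\Int F(G)$.

There is a second augmentation. The derivative of $\lambda:G_{p+1}\to G_p$ kills the image of $\partial:\T_1\to\T_0$ for $\Dec_pG$. This image is the same for $F(\Dec_pG)$, since the identity of $\T_0$ induces an isomorphism on $H_0$. An element $a\in B_{p,q}$ satisfies $da_0=\partial a_1$, so $\lambda\circ a_0$ is constant on $\Delta^q$. Its value defines $\lambda:B_{p,\bullet}\to G_p$. Writing $H_n=B_{n,n}$, we obtain simplicial maps
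$$G\xleftarrow{\ \lambda\ }H\xrightarrow{\ \rho\ }\Int F(G).$$

Fix $x\in M$. Proposition \ref{prop:I} and the hypothesis on $F$ give a natural zigzag of equivalences between $T_x\Int F(G')$ and $T_xG'$, for $G'=G$ and for $G'=\Dec_pG$. So $T_xB$ is connected to the d\'ecalage of $T_xG$ by maps that are equivalences for each fixed $p$. This zigzag respects $\rho$ by naturality, and it respects $\lambda$ because it is the identity for $q=0$. Both augmentations of the d\'ecalage of a simplicial vector space have extra degeneracies, so both are equivalences on the diagonal. Therefore $T_x\lambda$ and $T_x\rho$ are equivalences on $T_xH$.

It remains to correct the base, since $H_0$ is $G_1$ rather than $M$. Let $\tilde G_n\subset H_n$ consist of the simplices with all their vertices in $M$. Near $x$, the submanifold $M\subset G_1$ is the zero set of a normal coordinate $r_1:G_1\to E_1$. Regarded as a $0$-cochain on $H$, it defines a simplicial map $\chi:H\to L_0(E_1)$ near $x$, whose zero set is $\tilde G$.

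Choose a homotopy inverse $\lambda'$ of $\lambda:NT_xH\to\T_xG$, and a homotopy $k$ between $\lambda'\lambda$ and the identity. In degree zero, $Dr_1$ identifies $\ker\lambda$ with $E_1$, and $v=\partial kv$ for $v\in\ker\lambda$. So the chain map from $NT_xH$ to $(E_1\xrightarrow{\id}E_1)$ induced by $\chi$ has a bounded chain section, given by $v\mapsto v$ in degree zero and by $v\mapsto kv$ in degree one. By Dold--Kan,
$$T_xH\cong\ker(T_x\chi)\oplus L_0(E_1).$$
Thus each $\chi_n$ is a split submersion at $x$, and $\tilde G_n$ is a submanifold near $x$. Since $L_0(E_1)$ is contractible, the inclusion $T_x\tilde G\to T_xH$ is an equivalence. The restrictions of $\lambda$ and $\rho$ to $\tilde G$ are the required maps.
\end{proof}

\begin{theorem}[Inversion]\label{thm:inv}
Over $\R$ or $\mathbb C$, for Banach higher Lie algebroids $A$ and simplicial Banach germs $G$, there are natural weak equivalences
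$$A\longrightarrow\Lie(\Int A),\qquad G\longleftarrow\tilde G\longrightarrow\Int\Lie(G).$$
The functors $\Lie$ and $\Int$ induce inverse equivalences between the $\infty$-categorical localizations of the two categories at their weak equivalences.
\end{theorem}

\begin{proof}
The maps are those of Propositions \ref{prop:unit} and \ref{prop:dec}. Both functors preserve weak equivalences, by Theorem \ref{thm:diff} and Proposition \ref{prop:I}. So they descend to the localizations, where natural weak equivalences become natural isomorphisms.
\end{proof}

\begin{theorem}[Homotopy uniqueness]\label{thm:houniq}
Every homotopy lift $F$ of the tangent complex is connected to $\Lie$ by a natural zigzag of weak equivalences of Banach higher Lie algebroids.
\end{theorem}

\begin{proof}
Apply $\Lie$ to Proposition \ref{prop:dec}, and use Proposition \ref{prop:unit} with $A=F(G)$:
$$\Lie(G)\longleftarrow\Lie(\tilde G)\longrightarrow\Lie(\Int F(G))\longleftarrow F(G).\qedhere$$
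\end{proof}

\end{document}
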